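\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Supp}{Supp}

\title[Fibers of pluricanonical maps]{The growth of fibers of pluricanonical maps of varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $r\geqslant 2$ the general fiber of the $r$-th canonical map of an $n$-fold of general type has volume at most $r^{2^{n+8}}$. For $n\geqslant 18r^2$ we construct examples where this volume is at least $2^{2^{n-18r^2}}$, so that the order of growth in $n$ is optimal. We also show that the largest degree of a generically finite $r$-th canonical map is doubly exponential in $n$.
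\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of general type. If the plurigenus $P_r(X)=h^0(X,rK_X)$ is positive, we may consider the $r$-th canonical map $\varphi_r$. The general fiber $G$ of $\varphi_r$, taken over the image after resolving indeterminacies, measures how much of $X$ this map forgets. We write $\vol(G)$ for the sum of the canonical volumes of the components of $G$. Thus $\vol(G)$ is the degree of $\varphi_r$ if $\varphi_r$ is generically finite, and it is $\vol(X)$ if $P_r(X)=1$. Our main result is:

\begin{theorem}\label{upper}
Let $X$ be a smooth projective variety of general type and dimension $n$, and let $r\geqslant 2$ be an integer with $P_r(X)>0$. Then
\[
\vol(G)\leqslant r^{2^{n+8}}\qquad\text{and}\qquad \vol(X)\leqslant r^{2^{n+8}}P_r(X).
\]
\end{theorem}

For $r=1$ and $n\geqslant 3$ there is no bound on $\vol(G)$, by examples of Hacon \cite{Hac} and Chen and Jiang \cite{CJ14}, and the latter authors asked whether there is one for $r\geqslant 2$. Lacini \cite{Lac} proved that a bound exists for threefolds if $r\geqslant 2$, for fourfolds if $r\geqslant 4$, and in dimension $n$ if $r\geqslant (n-2)r_{n-2}+2$. Here $r_k$ is the least integer from which all pluricanonical maps of $k$-folds of general type are birational. Wang \cite{Wan} then proved that a bound exists for all $n$ and all $r\geqslant 2$, by combining Lacini's method with an extension theorem of Chen and Liu \cite{CL}. These arguments pass through the birational boundedness of varieties of bounded volume, and they give no estimate. The proof of Theorem \ref{upper} uses no boundedness theorem.

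The double exponential cannot be avoided:

\begin{theorem}\label{lower}
Let $r\geqslant 2$ and $n\geqslant 18r^2$.
\begin{enumerate}
\item There is an $n$-fold of general type with $P_r>0$ and $\vol(G)\geqslant 2^{2^{n-18r^2}}$.
\item There is an $n$-fold of general type for which $\varphi_r$ is generically finite of degree at least $2^{2^{n/2-9r^2}}$.
\end{enumerate}
\end{theorem}

Let $V(n,r)$ be the supremum of $\vol(G)$ over all $n$-folds of general type with $P_r>0$. This is the best constant in the theorems of Lacini and Wang, and the two results above determine its order of growth.

\begin{corollary}
For every fixed $r\geqslant 2$ we have $V(n,r)=2^{2^{n+O(1)}}$. More precisely, for $n\geqslant 18r^2$,
\[
n-18r^2\leqslant \log_2\log_2V(n,r)\leqslant n+8+\log_2\log_2r.
\]
\end{corollary}

We do not claim that the dependence on $r$ is optimal. For generically finite maps alone, a gap remains between the exponents $2^{n/2}$ and $2^n$.

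The second inequality of Theorem \ref{upper} is an analogue of Hensley's theorem \cite{Hen}, which bounds the volume of a lattice polytope in terms of its number of interior lattice points, provided that this number is not zero. As for polytopes, the examples come from Sylvester's sequence. The same sequence underlies the varieties of small volume of Esser, Totaro and Wang \cite{ETW}. A related exponent appears in the bound $C_n\epsilon^{-(2^n-n-1)}$ of Bie, Du and Yu \cite{BDY} for volumes of $\epsilon$-lc Fano varieties.

Let us describe the proof of Theorem \ref{upper}. If $\vol(X)$ is large, the base loci of highly singular divisors form a fibration. This is Lacini's construction of intrinsic tigers, which rests on \cite{EKL}, and we make it quantitative by means of the successive minima of Ambro and Ito \cite{AI}. Repeating it, as in \cite{Lac,Wan}, we reach a fiber $F$ of controlled volume such that $K_X$ is very positive in all normal directions. A nonzero $r$-canonical form restricts to $F$. We lift the restriction back to $X$ with many different leading terms, one for each interior lattice point of a simplex, and this gives a lower bound for $P_r(X)$.

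The size of the simplex is governed by a log canonical threshold on $F$, and the main point is to bound its inverse \emph{almost linearly} in the volume of $F$. A threshold $c$ gives an eigenvalue $e^{2\pi ic}$ of a rational monodromy matrix, so its denominator is bounded in terms of a Betti number, which we estimate by B\'ezout's theorem. As a result, the bound in dimension $n$ is roughly the product of the bounds in all smaller dimensions. This is Sylvester's recursion.

\section{Preliminaries}

\subsection{Notation}

We work over $\C$. We use the same letter for a $\Q$-Cartier divisor and its pullbacks. We write $D\preceq D'$ if $D'-D$ is $\Q$-linearly equivalent to an effective $\Q$-divisor. Multiples $mN$ of a $\Q$-divisor are taken sufficiently divisible when we speak of their sections.

If $\theta$ is a nonzero rational $m$-canonical form on $Y$ and $E$ is a prime divisor on a smooth birational model of $Y$, we set
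\[
w_E(\theta)=1+\tfrac1m\ord_E(\theta).
\]
We call $\theta$ holomorphic if it is so on a smooth projective model, that is, if $w_E(\theta)\geqslant 1$ for all $E$. Under a finite extension of function fields, $w_E$ is multiplied by the ramification index.

\subsection{Volumes and multiplicities}

The following is \cite[Lemma 2.4]{Lac}, which goes back to \cite[Section 5.3]{CJ17}.

\begin{lemma}\label{fiber}
Let $X$ be an $n$-fold of general type with $P_r(X)\geqslant 2$, and let $d$ be the dimension of the image of $\varphi_r$. Then $\vol(G)(P_r(X)-d)\leqslant (rn)^n\vol(X)$.
\end{lemma}

\begin{lemma}\label{bezout}
Let $N$ be an ample $\Q$-divisor on a projective variety $Y$ of dimension $d$.
\begin{enumerate}
\item Let $F$ be a component of codimension $c$ of the common zero locus of $\sigma_1,\dots,\sigma_c\in H^0(mN)$, meeting the smooth locus. If $\mult_F\sigma_i\geqslant m\tau_i>0$, then $(N^{d-c}\cdot F)\prod\tau_i\leqslant N^d$.
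\item The base locus of a subsystem of $|mN|$ has at most $m^dN^d$ isolated points.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), cut successively by the $\sigma_i$ and discard the components which do not contain $F$. For (2), cut by general members and, before each cut, discard the components contained in the base locus. Discarding components can only lower the $N$-degree.
\end{proof}

For $N$ ample, we denote by $\varepsilon(N)$ the Seshadri constant at a very general point. It is the limit of $j_m/m$, where $j_m$ is the largest order of jets separated by $|mN|$ at that point \cite[Theorem 5.1.17]{Laz}. We also use Siu's criterion: if $A$ and $B$ are nef on a $d$-fold and $A^d>dA^{d-1}B$, then $A-B$ is big \cite[Theorem 2.2.15]{Laz}.

\subsection{Adjoint forms}

For a $\Q$-Cartier $\Q$-divisor $H$ on a projective variety $Y$, let $\Omega(H)$ be the vector space consisting of zero and of the rational top forms $\eta$ with
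\[
w_E(\eta)+\ord_EH>0\quad\text{for all $E$ over $Y$}.
\]
On a log resolution $Y'$ we have $\Omega(H)=H^0(K_{Y'}+\lceil H\rceil)$. If $Y$ is a point, then $\Omega(H)=\C$. If $Y$ has canonical singularities, $K=\dv\omega_0$ is a canonical divisor and $m\geqslant 0$ is an integer, then
\begin{equation}\label{pluri}
\Omega(mK)=H^0(Y,\mathcal{O}_Y((m+1)K))\cdot\omega_0.
\end{equation}

\begin{lemma}\label{generation}
Let $\pi:Y\to\PP^k$ be a generically finite morphism from a smooth projective $k$-fold, and let $M$ be the pullback of a hyperplane. Then $\pi_*\omega_Y\otimes\mathcal{O}(k+1)$ is globally generated, and $\Omega(kM+B)\neq 0$ for every big $\Q$-divisor $B$.
\end{lemma}
\begin{proof}
Let $A$ be nef and big. After blowing up, it has simple normal crossing support. By Kawamata--Viehweg vanishing, the nonzero sheaf $\pi_*\mathcal{O}(K_Y+\lceil A\rceil)\otimes\mathcal{O}(k)$ is $0$-regular, hence globally generated. Take $A=M$ for the first claim and an ample $A\leqslant B$ for the second.
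\end{proof}

\subsection{Lifting adjoint forms}\label{lifting}

Let $X$ be a normal projective variety and $F$ a subvariety of codimension $c\geqslant 1$ meeting the smooth locus. Let $z_1,\dots,z_c$ be regular parameters of $\mathcal{O}_{X,F}$, divided into consecutive blocks. Put $t_j=z_j$ if $j$ is the first index of its block, and $t_j=z_j/z_{j-1}$ otherwise. We order the monomials in $z$ by the lexicographic order of their exponents in $t$. For a single block, this refines the order by total degree.

A nonzero $g\in\mathcal{O}_{X,F}$ has a smallest term $\ini(g)z^{\nu(g)}$, with $\ini(g)\in\C(F)^*$. We extend $\nu$ and $\ini$ to $\C(X)^*\otimes\Q$, written multiplicatively. Let $y_1,\dots,y_k$ lift a transcendence basis of $\C(F)$, and put $dy=dy_1\wedge\dots\wedge dy_k$. For a top form
\[
\eta=g\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_c}{z_c}\wedge dy
\]
we set $\nu(\eta)=\nu(g)$ and $\ini(\eta)=\ini(g)\,dy$. Let $e_1,\dots,e_c$ be the standard basis of $\Z^c$, and let $\mathbf{1}=\sum e_i$.

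\begin{proposition}\label{lift}
Let $N$ be an effective $\Q$-Cartier $\Q$-divisor with $F\not\subseteq\Supp N$. Let $g_1,\dots,g_c\in\C(X)^*\otimes\Q$ satisfy $N+\dv g_i\geqslant 0$ and $\nu(g_i)=b_ie_i$, with $b_i>0$. Let $\delta\in\Q$ and $a\in\Z_{>0}^c$ satisfy $\sum a_i/b_i<\delta$, and put
\[
\Gamma_a=\delta N|_F+\sum\frac{a_i}{b_i}\dv\ini(g_i).
\]
Let $H$ be a $\Q$-divisor such that $H-\delta N$ is ample and $F\not\subseteq\Supp H$. Then for every nonzero $\theta\in\Omega(H|_F-\Gamma_a)$ there is $\eta\in\Omega(H)$ with $\nu(\eta)=a$ and $\ini(\eta)=\theta$.
\end{proposition}
\begin{proof}
For a polytope $P\subseteq\C(Y)^*\otimes\Q$, the formula $\ord_EM_P=-\min_{h\in P}\ord_Eh$ defines a semiample $\Q$-divisor $M_P$ on a sufficiently high model of $Y$.

\textbf{Step 1.} Let $Y$ be smooth and projective, $S$ a smooth prime divisor, and $A$ an ample $\Q$-divisor with $S\not\subseteq\Supp A$. Suppose that $\ord_S$ takes both signs on $P$, and let $P'=\{h\in P:\ord_Sh=0\}$. We claim that every $\theta\in\Omega(A|_S+M_{P'|_S})$ is the residue of a form in $\Omega(A+M_P)$ with at most a simple pole along $S$.

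Pass to a model $Y'$ on which $M_P$ and $M_{P'}$ are defined and on which these divisors, $A$, and the strict transform $S'$ have simple normal crossings. The divisor $B=A+M_{P'}$ is nef and big, so $H^1(K_{Y'}+\lceil B\rceil)=0$. Hence $\theta\in H^0(K_{S'}+\lceil B\rceil|_{S'})$ lifts to $H^0(K_{Y'}+S'+\lceil B\rceil)$. We have $M_P\geqslant M_{P'}$ and $\ord_{S'}M_P>0=\ord_{S'}B$. Therefore $S'+\lceil B\rceil\leqslant\lceil A+M_P\rceil$, and the claim follows.

\textbf{Step 2.} Choose a smooth projective model $X'\to X$ on which $t_1,\dots,t_c$ are regular parameters along a subvariety $F'$ birational to $F$, and on which the divisors $t_j=0$ through $F'$ have simple normal crossings. Their intersections give a flag of smooth subvarieties $X'=S_0\supset S_1\supset\dots\supset S_c=F'$. Up to a change of basis of $\Z^c$, the valuation of this flag is $\nu$. A form has $\nu(\eta)=0$ exactly when it has a simple pole at each step, and then $\ini(\eta)$ is its iterated residue.

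Let $A=H-\delta N$, and let $P$ be the simplex with vertices $z^{-a}$ and $z^{-a}g_i^\delta$. Then $\nu$ maps $P$ bijectively onto a simplex with $0$ in its interior. The preimage of $0$ is $h_0=z^{-a}\prod g_i^{a_i/b_i}$, and $A|_F-\dv\ini(h_0)=H|_F-\Gamma_a$.

Choose $D\geqslant 0$ on $X'$ such that $A-\epsilon D$ is ample for small rational $\epsilon>0$. Write $D=D_0+\dv f$, with $f\in\C(X)^*\otimes\Q$ and $F'\not\subseteq\Supp D_0$. Put $A_\epsilon=A-\epsilon D_0$ and $P_\epsilon=f^\epsilon P$. For small $\epsilon$, the origin is still interior to $\nu(P_\epsilon)$, and its preimage $h_\epsilon$ depends affinely on $\epsilon$. So $\theta\in\Omega(A_\epsilon|_{F'}-\dv\ini(h_\epsilon))$ for small $\epsilon$, as this amounts to finitely many strict inequalities on a fixed log resolution.

Apply Step 1 to $S_j\subset S_{j-1}$, for $j=c,\dots,1$, with the successive slices of $P_\epsilon$. We get $\eta'\in\Omega(A_\epsilon+M_{P_\epsilon})$ with $\nu(\eta')=0$ and $\ini(\eta')=\theta$. Since
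\[
A_\epsilon+M_{P_\epsilon}=A+M_P-\epsilon D\leqslant H+\dv z^a,
\]
we may take $\eta=z^a\eta'$.
\end{proof}

Forms with distinct values of $\nu$ are linearly independent. To count them, let $\lambda=\sum1/b_i<\delta$. Rounding up the points of the simplex $\{x_i>0,\ \sum x_i/b_i<\delta-\lambda\}$ gives
\begin{equation}\label{count}
\#\Big\{a\in\Z_{>0}^c:\sum a_i/b_i<\delta\Big\}\geqslant\frac{(\delta-\lambda)^c}{c!}\prod b_i.
\end{equation}

\section{Fibrations of large width}

Let $Y$ be a projective variety of dimension $d$, not necessarily normal, and let $N$ be an ample $\Q$-divisor. For a smooth point $x$ and a rational number $\tau>0$, let $V_m(x,\tau)\subseteq H^0(mN)$ be the space of sections of multiplicity at least $m\tau$ at $x$. Let $B(x,\tau)$ be its base locus for $m$ sufficiently divisible. For $x$ very general, the dimension of $B(x,\tau)$ at $x$ and its number of components through $x$ do not depend on $x$. We set $\mu_0=0$ and
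\[
\mu_i=\sup\{\tau:\dim_xB(x,\tau)<i\},\qquad 1\leqslant i\leqslant d.
\]
These are the successive minima of \cite{AI}, listed in increasing order. We need the differentiation lemma of Ein, K\"uchle and Lazarsfeld in the following form.

\begin{lemma}\label{ekl}
If $x$ is very general and $\tau'>\tau$, every $\sigma\in V_m(x,\tau')$ has multiplicity at least $m(\tau'-\tau)$ along each component of $B(x,\tau)$ through $x$.
\end{lemma}
\begin{proof}
Extend $\sigma$ to a family $\sigma_u\in V_m(u,\tau')$, with $u$ in an open set $U\subseteq Y$. Its derivatives in $u$ of order at most $m(\tau'-\tau)$ lie in $V_m(u,\tau)$, so they vanish on the total base locus of these spaces in $Y\times U$. As $x$ is general, the components of this locus through $(x,x)$ contain the diagonal, hence dominate $Y$. Along such a subvariety the multiplicity is computed by derivatives in $u$ alone \cite[Section 2]{EKL}.
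\end{proof}

By a fibration of $Y$ we mean a dominant rational map $Y\dashrightarrow T$ whose general fiber is irreducible of dimension $k<d$. Let $F$ be the closure of the fiber over a very general point $p$. Fix a transcendence basis $x_i$ of $\C(T)$, and use the $z_i=x_i-x_i(p)$ as a single block of parameters along $F$. This defines $\nu(\sigma)$ for nonzero $\sigma\in H^0(mN)$. After resolving the map, the $z_i$ trivialize the conormal bundle of the fiber $F'$. The leading coefficient of $\sigma$ is therefore a \emph{regular} section of $mN$ on the smooth model $F'$ of $F$.

\begin{definition}
The widths of the fibration are the numbers $b_i=\sup\nu_i(\sigma)/m$, where the supremum is over all $m$ and all nonzero $\sigma\in H^0(mN)$. Keeping the monomial order, we label them so that $b_{k+1}\leqslant\dots\leqslant b_d$.
\end{definition}

For $k=0$, widths of this kind are compared with successive minima in \cite{FL}.

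\begin{lemma}\label{widths}
In the above notation:
\begin{enumerate}
\item $b_i$ is the supremum of the numbers $b$ such that $\nu(\sigma)=mbe_i$ for some $m$ and some $\sigma\in H^0(mN)$.
\item $N^d\leqslant\frac{d!}{k!}(N^k\cdot F)\prod b_i$.
\item $b_i\leqslant\mu_i$ for all $i>k$.
\item If $k=0$, then $b_i\geqslant\varepsilon(N)$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $m$. The spaces $\{\sigma:\nu(\sigma)\geqslant a\}$ form vector bundles over an open subset of $T$. So a section with exponent $a$ extends to a family $\sigma_p$ with exponent $a$ along the nearby fibers. If $a_i>0$, the derivative of $\sigma_p$ with respect to $x_i(p)$ has exponent $a-e_i$. Thus we may lower any coordinate of an exponent, which proves (1).

At most $\prod(mb_i+1)$ exponents occur, and each graded piece embeds in $H^0(F',mN)$. This gives (2).

For (3), use (1) to choose $\sigma_i,\dots,\sigma_d\in H^0(mN)$ whose leading monomials are powers of $z_i,\dots,z_d$, of degrees close to $mb_i,\dots,mb_d$. They keep these leading monomials on a germ transversal to $F$ at a very general point $x\in F$. Their common zero locus thus has codimension $d-i+1$ at $x$, and so $\mu_i\geqslant b_i$.

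Finally, (4) follows from the description of $\varepsilon(N)$ by jets.
\end{proof}

\begin{lemma}\label{onestep}
Let $u_0,\dots,u_{d-1}$ be positive numbers with $u_k\geqslant4u_{k-1}$. If $N^d>d!\prod_{k<d}(2^dd!\,u_k)$, then $Y$ has a fibration, with fibers of some dimension $k$, all of whose widths exceed $u_k$.
\end{lemma}
\begin{proof}
Lemma \ref{widths} applied to the identity gives $N^d\leqslant d!\prod\mu_i$. So there is a least $k$ with $\mu_{k+1}>2^dd!\,u_k$, and then $\mu_k<\mu_{k+1}/4$. Choose a rational $\tau$ with $\mu_k<\tau<\mu_{k+1}/3$.

We first argue as in \cite[Section 3]{Lac}. For $x$ very general, both $B(x,\tau)$ and $B(x,2\tau)$ have dimension $k$ at $x$. Let $Z\ni x$ be a $k$-dimensional component of the first, hence also of the second. By Lemma \ref{ekl}, $B(y,\tau)\subseteq B(x,2\tau)$ for every smooth point $y$ of $Y$ lying on $Z$. If $y$ is very general in $Z$, then $B(y,\tau)$ has dimension $k$ at $y$, so it coincides with $Z$ near $y$. Therefore $B(x,\tau)$ has a single component $F_x$ through a very general point $x$, and $F_y=F_x$ for very general $y\in F_x$. The rational map $x\mapsto[F_x]$ to the Chow variety is then a fibration with very general fiber $F=F_x$.

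Choose rational numbers $\tau_i<\mu_i$ close to $\mu_i$, and successively choose general sections $\sigma_i\in V_m(x,\tau_i)$, for $i=d,\dots,k+1$. Their common zero locus has dimension $k$ at $x$. By Lemma \ref{ekl}, $\mult_F\sigma_i\geqslant m(\tau_i-\tau)\geqslant m\mu_i/2$. Lemmas \ref{bezout} and \ref{widths} give
\[
(N^k\cdot F)\prod_{i>k}\frac{\mu_i}{2}\leqslant N^d\leqslant d!\,(N^k\cdot F)\prod_{i>k}b_i.
\]
Since $b_i\leqslant\mu_i$ for all $i$, each width satisfies $b_i\geqslant\mu_i/(2^dd!)>u_k$.
\end{proof}

Given numbers $U_k\geqslant 1$ with $U_k\geqslant4U_{k-1}$, we define $\Theta_0=1$ and
\begin{equation}\label{theta}
\Theta_d=d!\prod_{k<d}(4^dd!\,U_k),\quad\text{so that}\quad
\frac{\Theta_{k+1}}{\Theta_k}=4^{2k+1}(k+1)^{k+1}(k+1)!\,U_k.
\end{equation}

\begin{proposition}\label{tower}
Let $X$ be a normal projective $n$-fold and $N$ an ample effective $\Q$-divisor with $N^n>\Theta_n$. There is a chain $X=Y_0\supset\dots\supset Y_l=F$, in which $Y_{j+1}$ is a very general fiber of a fibration of $Y_j$ and $k=\dim F<n$, and there are parameters $z_i$ along $F$ and elements $g_i$ with $\nu(g_i)=b_ie_i$, $b_i>0$, such that:
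\begin{enumerate}
\item $N+\dv g_i\geqslant0$ on $X$, and $N|_F+\dv\ini(g_i)\geqslant0$ on the normalization of $F$.
\item $N^k\cdot F\leqslant\Theta_k$ and $N^n\leqslant2^nn!\,\Theta_k\prod b_i$.
\item $\sum1/b_i<1/U_k$.
\end{enumerate}
We may choose $F$ not contained in a given countable union of proper subvarieties.
\end{proposition}
\begin{proof}
Let $d=\dim Y_j$. If $N^d\cdot Y_j\leqslant\Theta_d$ we stop; this happens at the latest when $d=0$. Otherwise Lemma \ref{onestep}, with $u_i=2^dU_i$, gives a fiber $Y_{j+1}$ of dimension $d'<d$ and a block of parameters along it. By Lemma \ref{widths} there are sections $\sigma_i\in H^0(Y_j,mN)$, for $d'<i\leqslant d$, with exponents $mb_ie_i$, where the rational numbers $b_i$ are so close to the widths that
\[
b_i>2^dU_{d'}\quad\text{and}\quad N^d\cdot Y_j\leqslant2\frac{d!}{d'!}(N^{d'}\cdot Y_{j+1})\prod b_i.
\]
After taking powers, the $\sigma_i$ lift to $X$ by Serre vanishing. Let $g_i=(\sigma_i/\sigma_0)^{1/m}$, where $\sigma_0$ is the section with divisor $mN$. Lift the parameters to rational functions on $X$ as well.

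Since the later fibers are very general, the blocks together form regular parameters along $F$, and the leading coefficients of the $\sigma_i$ do not vanish on $F$. Hence $\nu(g_i)=b_ie_i$. Part (1) holds because leading coefficients are regular sections at each step. Multiplying the displayed inequalities gives (2). Finally $b_i>2^iU_k$ for $k<i\leqslant n$, which gives (3).
\end{proof}

\section{Thresholds and monodromy}

In this section we bound the singularities of divisors almost linearly in their volume. The link between integrability exponents and monodromy used in the first lemma goes back to Varchenko \cite{Var}.

\begin{lemma}\label{monodromy}
Let $W$ be a smooth projective $k$-fold, $\omega\neq0$ a holomorphic $k$-form, and $g$ a nonconstant regular function on a dense open set $U\subseteq W$. Suppose that $\dim H^{k-1}(U_\tau,\Q)\leqslant\beta$ for a general fiber $U_\tau$ of $g$. Then for every $E$ over $W$,
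\[
\ord_Eg\leqslant\beta(2+\log_2\beta)\,w_E(\omega).
\]
\end{lemma}
\begin{proof}
We may assume that $g:W\to\PP^1$ is a morphism. Let $c$ be the minimum of $w_E(\omega)/\ord_Eg$ over all $E$ with $\ord_Eg>0$. It is a positive rational number, and it is the supremum of the $c'$ such that $|g|^{-2c'}|\omega|^2$ is integrable near $g^{-1}(0)$.

Over a small punctured disc, the kernel of $H^{k-1}(W_\tau,\Q)\to H^{k-1}(U_\tau,\Q)$ is a subvariation of Hodge structure with no part of type $(k-1,0)$ \cite{Del71}. Its orthogonal complement $\mathbb{V}$ is a polarized rational variation of rank at most $\beta$, and it contains the nonzero classes $\omega_\tau=(\omega/dg)|_{W_\tau}$.

The Gauss--Manin connection is regular \cite{Del70} and its monodromy is quasi-unipotent. Hence in a flat frame of $\mathbb{V}$ the section $\omega_\tau$ is a convergent sum of terms $\tau^\alpha(\log\tau)^jv_{\alpha,j}$. Here $j$ is bounded, the $\alpha$ are rational and bounded below, and each $e^{2\pi i\alpha}$ is an eigenvalue of the monodromy of $\mathbb{V}$ or of its inverse. Let $\alpha$ be the smallest exponent that occurs. By Schmid's norm estimates \cite[Theorem 6.6]{Sch}, the Hodge norm and a flat norm differ on sectors by at most a power of $|\log|\tau||$. Therefore
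\[
\int_{W_\tau}|\omega_\tau|^2=|\tau|^{2\alpha+o(1)},
\]
and Fubini's theorem gives $c=\alpha+1$.

Let $q$ be the denominator of $c$. A primitive $q$-th root of unity is an eigenvalue of a rational matrix of size at most $\beta$, so Euler's function satisfies $\phi(q)\leqslant\beta$. If $q$ has $j$ distinct prime factors, then $2^{j-1}\leqslant\phi(q)$ and $q\leqslant(j+1)\phi(q)$. Thus $1/c\leqslant q\leqslant\beta(2+\log_2\beta)$.
\end{proof}

\begin{lemma}\label{betti}
Let $Z$ be a smooth closed subvariety of an affine space, of pure dimension $m$. A general linear function has finitely many critical points on $Z$, and their number $\alpha$ is at least $\dim H^m(Z,\Q)$.
\end{lemma}
\begin{proof}
This is clear for $m=0$. Otherwise let $Z'$ be a general level set. By \cite[Sections 3--4]{STV}, $\alpha$ is finite and $\chi(Z)-\chi(Z')=(-1)^m\alpha$. The group $H_i(Z,Z')$ vanishes for $i<m$ by the Lefschetz theorem for general hyperplanes \cite[Part II, 1.2]{GM}. As $Z$ and $Z'$ are affine, it also vanishes for $i>m$, and $H_m(Z')=0$. So $H_m(Z)$ injects into $H_m(Z,Z')$, which has rank $\alpha$.
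\end{proof}

\begin{proposition}\label{cover}
Let $\pi:Y\to\PP^k$ be a finite surjective morphism from a normal variety, with ramification divisor $R$, and let $M$ be the pullback of a hyperplane. Suppose that $R\leqslant\dv\rho$ for some nonzero $\rho\in H^0(pM)$, $p\geqslant1$. Let $s\neq0$ be a holomorphic $r$-canonical form, $r\geqslant2$, and let $\beta\geqslant(7rp)^kM^k$. Then
\[
\ord_E\Gamma\leqslant\beta(3+\log_2\beta)\,w_E(s)
\]
for every effective $\Gamma\sim_\Q M$ and every $E$ over $Y$.
\end{proposition}
\begin{proof}
Choose the hyperplane general, so that $M$ is reduced and $\ord_EM=0$. Let $x_1,\dots,x_k$ be coordinates on its complement, so that $dx=dx_1\wedge\dots\wedge dx_k$ has divisor $R-(k+1)M$ on $Y$. Let $S_m$ be the space of rational functions with polar divisor at most $mM$, and regard $\rho$ as an element of $S_p$.

If a top form $\theta$ has poles at most $mM$ on $Y$, then $\rho\theta/dx\in S_{m+p-k-1}$. For $f\in S_m$, the wedge product of $df$ with $k-1$ of the $dx_j$ has poles at most $(m+k)M$. Hence the derivations $D_i=\rho\,\partial/\partial x_i$ map $S_m$ into $S_{m+p}$.

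By Lemma \ref{generation} there is a nonzero $\eta\in\Omega((k+2)M-\Gamma)$. It satisfies $w_E(\eta)>\ord_E\Gamma$, and
\[
a=\rho\eta/dx\in S_{p+1},\qquad b=\rho^rs/(dx)^r\in S_{rp}.
\]
If $\eta^r/s=a^r/b$ is constant, then $w_E(\eta)=w_E(s)$ and we are done. Assume that it is not.

Let $U$ be the affine open subset of $Y\setminus M$ where $\rho b\neq0$. By purity of the branch locus, $U$ is \'etale over $\C^k$. Let $W$ be a smooth compactification of a component of the \'etale cover $y^r=b$ of $U$. The form $\omega=y\,dx/\rho$ satisfies $\omega^r=s$, so it is holomorphic on $W$. Put $g=\eta/\omega=a/y$. For general $\tau$, the fiber $g=\tau$ of the cover is isomorphic to
\[
Z=\{h=0\}\subseteq U,\qquad h=a^r-\tau^rb\in S_{2rp},
\]
and $dh$ does not vanish on $Z$.

Let $\eta_j$ be a basis of $\Omega((k+1)M)$. By Lemma \ref{generation}, the functions $\eta_j/dx$ generate $\mathcal{O}(U)$ as a module over $\C[x,1/(\rho b)]$. Thus the functions $x_i$, $\eta_j/dx$ and $1/(\rho b)$ give a closed embedding of $U$ in an affine space. A general linear function has the form $\ell=f/(\rho b)$, with $f$ and $\rho b$ in $S_{2rp}$. Its critical points on $Z$ are cut out in $U$ by $h$ and by the functions
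\[
(\rho b)^2(D_ih\,D_j\ell-D_jh\,D_i\ell)\in S_{6rp+2p}\subseteq S_{7rp}.
\]
Lemmas \ref{betti} and \ref{bezout} give $\dim H^{k-1}(Z,\Q)\leqslant\beta$.

Apply Lemma \ref{monodromy} to a divisor over $W$ lying above $E$, and divide by the ramification index. We get $w_E(\eta)-w_E(s)\leqslant\beta(2+\log_2\beta)w_E(s)$, which proves the result.
\end{proof}

\begin{theorem}\label{threshold}
Let $F$ be a normal projective variety of dimension $k\geqslant1$, and let $N$ be an ample $\Q$-divisor with $K_F\preceq2N$. Suppose that on a resolution $F'$ there is a base point free divisor $M$ with $M\preceq6kN$ and $M^k\geqslant N^k/(k+1)!$. Let $s\neq0$ be a holomorphic $r$-canonical form, $r\geqslant2$, and let $\beta\geqslant r^k(4k)^{8k^2}N^k$. Then
\[
\ord_E\Gamma\leqslant(4k)^{2k}\beta(3+\log_2\beta)\,w_E(s)
\]
for every effective $\Gamma\sim_\Q N$ and every $E$ over $F$.
\end{theorem}
\begin{proof}
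Put $c=(4k)^{2k}$. We have $M^{k-1}N\leqslant(6k)^{k-1}N^k$ and $c>k(6k)^{k-1}(k+1)!$. Hence $cM-N$ is big by Siu's criterion.

Let $F'\to Y\to\PP^k$ be the Stein factorization of the morphism given by $k+1$ general sections of $M$, and let $R$ be the ramification divisor on $Y$. After blowing up, the moving part $M_1$ of $|K_{F'}+(k+1)M|$ is base point free. By Lemma \ref{generation} the fixed part is exceptional over $Y$, so the pushforward of $M_1$ to $Y$ is linearly equivalent to $K_Y+(k+1)M\sim R$. On the other hand, its pushforward to $F$ is $\preceq(2+6k(k+1))N$. Since $M_1$ is nef, the negativity lemma gives $M_1\preceq14k^2N$ on $F'$.

Put $p=28k^2c$. Then $pM-2M_1$ is big, so $K_{F'}+(k+1)M+pM-2M_1$ has a nonzero section by Lemma \ref{generation}. Pushing forward to $Y$, we find that $|pM-R|$ is not empty. Moreover
\[
(7rp)^kM^k\leqslant(1176\,k^3cr)^kN^k\leqslant\beta.
\]
Choose an effective $\Gamma'\sim_\Q cM-N$. Then $(\Gamma+\Gamma')/c\sim_\Q M$ is the pullback of an effective $\Q$-divisor on $Y$, and we conclude by Proposition \ref{cover}.
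\end{proof}

\section{Applications to pluricanonical maps}

Fix $r\geqslant2$. We define integers recursively by \eqref{theta}, by $Q_0=1$ and $U_k=8rQ_k$, and for $k\geqslant1$ by
\[
\beta_k=r^k(4k)^{8k^2}\Theta_k,\qquad Q_k=(4k)^{2k}\beta_k(3+\lceil\log_2\beta_k\rceil).
\]
Note that $U_k\geqslant\Theta_k\geqslant4U_{k-1}$, as required in \eqref{theta}.

\begin{lemma}\label{recursion}
We have $\Theta_n\leqslant r^{165\cdot2^n}$.
\end{lemma}
\begin{proof}
Let $x_k=\log_r\Theta_k$, and assume $x_k\leqslant165\cdot2^k$ for $k<n$. For $1\leqslant k<n$ we have $\log_2(4k)\leqslant k+1$, so $\log_r\beta_k\leqslant x_k+k+8k^2(k+1)$. As $8k^2(k+1)\leqslant40\cdot2^k$, this gives $4+\log_2\beta_k\leqslant2^{k+8}\log_2r\leqslant r^{k+9}$. Hence
\[
\log_rU_k\leqslant x_k+8k^3+10k^2+4k+13,
\]
and this also holds for $k=0$. By \eqref{theta}, $x_{k+1}\leqslant x_k+\log_rU_k+2k^2+6k+2$. Since $x_0=0$, we get
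\[
\frac{x_n}{2^n}\leqslant\sum_{k\geqslant0}\frac{8k^3+12k^2+10k+15}{2^{k+1}}=8\cdot13+12\cdot3+10+15=165.\qedhere
\]
\end{proof}

\begin{theorem}\label{linear}
If $X$ is an $n$-fold of general type with $P_r(X)>0$, then $\vol(X)\leqslant\Theta_nP_r(X)$.
\end{theorem}
\begin{proof}
By \cite{BCHM} we may replace $X$ with its canonical model. Fix a rational top form $\omega_0$ and a nonzero holomorphic $r$-canonical form $s=f\omega_0^r$. Put
\[
K=\dv\omega_0,\quad L=\tfrac1r\dv s=K+\tfrac1r\dv f,\quad t=\lceil1/\varepsilon(L)\rceil,\quad N=tL.
\]
Then $\varepsilon(N)\geqslant1$, and $\varepsilon(N)<2$ if $t\geqslant2$. As $\vol(X)\leqslant N^n$, it suffices to prove $N^n\leqslant\Theta_nP_r(X)$, and we may assume that $N^n>\Theta_n$.

Take $F$, $k$, $g_i$ and $b_i$ as in Proposition \ref{tower}. We require that $F$ is contained neither in the supports of $K$ and $L$, nor in the locus where the Seshadri constant of $N$ differs from $\varepsilon(N)$. Divisors on $F$ are taken on its normalization. Set $u=1/U_k$, so that $\lambda=\sum1/b_i<u$. By Proposition \ref{tower}(1), all the divisors $\Gamma_a$ of Proposition \ref{lift} are effective.

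Let $\omega_F=\ini(\omega_0)$ and $s_F=f|_F\,\omega_F^r$. The form $s_F$ is obtained from $s$ by adjunction to successive general fibers, so it is holomorphic and nonzero. Also $F$ is of general type, by easy addition. We claim that
\begin{equation}\label{claim}
2ut<1\qquad\text{and}\qquad\ord_E\Gamma\leqslant Q_k\,w_E(s_F)
\end{equation}
for every effective $\Gamma\sim_\Q N|_F$ and every $E$ over $F$.

\textbf{Case $k=0$.} The second assertion is vacuous. Apply Proposition \ref{lift} with $\delta=m$ and $H=(m+1)tK$. By \eqref{pluri}, the sections of $((m+1)t+1)K$ realize at the point $F$ every leading monomial of degree at most $j$, provided that $(j+1)\lambda<m$. So they separate $j$-jets. Letting $m$ grow, we get $\varepsilon(N)\geqslant1/\lambda>2$. Hence $t=1$, and \eqref{claim} holds.

\textbf{Case $k\geqslant1$.} We verify the hypotheses of Theorem \ref{threshold}. Let $\Delta\sim_\Q uN|_F$ be the divisor $\Gamma_{\mathbf 1}$ for $\delta=u$. If $m\geqslant t$ is an integer, every nonzero $\theta\in\Omega(mK|_F-\Delta)$ lifts to some $\eta\in\Omega(mK)$ with $\nu(\eta)=\mathbf1=\nu(\omega_0)$. By \eqref{pluri} the divisor $\dv(\eta/\omega_0)+(m+1)K$ is effective. Restricting it to $F$, we get
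\begin{equation}\label{height}
\dv(\theta/\omega_F)+(m+1)K|_F\geqslant0.
\end{equation}

We first deduce a form of subadjunction. For $m$ large and divisible, $\Omega(mK|_F-\Delta)$ is the space of sections of a globally generated sheaf, which agrees with $\mathcal{O}(K_F+mK|_F-\lfloor\Delta\rfloor)$ in codimension one. So for each prime divisor $Z$ on $F$ we can choose $\theta$ with $\ord_Z\theta+m\ord_Z(K|_F)=\lfloor\ord_Z\Delta\rfloor$. Then \eqref{height} gives $\dv\omega_F\leqslant K|_F+\Delta$, that is,
\begin{equation}\label{subadjunction}
\tfrac1r\dv s_F\leqslant L|_F+\Delta\sim_\Q(1/t+u)N|_F.
\end{equation}
In particular $K_F\preceq2N|_F$.

Next let $m=(4k+1)t$ and $W=\Omega(mK|_F-\Delta)$. Apply Lemma \ref{widths} to the identity of $F$. Since $\varepsilon(N|_F)\geqslant1$, at a very general point of $F$ we obtain data as in Proposition \ref{lift}, with numbers $b_i'>1/2$ such that $N^k\cdot F\leqslant2\,k!\prod b_i'$. We apply that proposition on $F$, with $\delta=4k$ and $H=mK|_F-\Delta$. By \eqref{count},
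\[
\dim W\geqslant\frac{(2k)^k}{k!}\prod b_i'\geqslant\frac{N^k\cdot F}{k!}.
\]
The exponents $\mathbf1$ and $\mathbf1+e_i$ all occur in $W$, so $W$ defines a generically finite map. Let $M$ be its moving part, on a resolution where it is base point free. Then
\[
M^k\geqslant\max\{1,\dim W-k\}\geqslant\frac{N^k\cdot F}{(k+1)!},
\]
and $M\preceq(m+1)K|_F\preceq6kN|_F$ by \eqref{height}. As $N^k\cdot F\leqslant\Theta_k$, Theorem \ref{threshold} gives the second assertion of \eqref{claim}.

To bound $t$ we use that the coefficients of $\frac1r\dv s_F$ cannot be small, an idea also found in \cite[Section 4]{Bir}. Since $F$ is of general type, $rK_F$ is not linearly trivial. So $s_F$ vanishes along some prime divisor $Z$ of $F$, say to order $j\geqslant1$. By \eqref{subadjunction} and what we have just proved,
\[
j/r\leqslant\ord_Z(L|_F+\Delta)\leqslant(1/t+u)\,Q_k\,(1+j/r).
\]
Thus $1/t+u\geqslant1/(2rQ_k)=4u$, which completes the proof of \eqref{claim}.

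\textbf{Conclusion.} Let $\theta=f|_F\,\omega_F$. For every $E$ over $F$,
\[
w_E(\theta)+(r-1)\ord_E(K|_F)=w_E(s_F)+(r-1)\ord_E(L|_F)\geqslant w_E(s_F).
\]
Take $\delta=2u$ and $H=(r-1)K$. The divisor $H-\delta N$ is ample, because $r\geqslant2$ and $2ut<1$. For every $a\in\Z_{>0}^{n-k}$ with $\sum a_i/b_i<\delta$, \eqref{claim} gives $\ord_E\Gamma_a\leqslant2uQ_kw_E(s_F)<w_E(s_F)$. Hence $\theta\in\Omega(H|_F-\Gamma_a)$. Proposition \ref{lift}, together with \eqref{pluri} and \eqref{count}, now gives
\[
P_r(X)=\dim\Omega(H)\geqslant\frac{u^{n-k}}{n!}\prod b_i.
\]
By Proposition \ref{tower}(2) and \eqref{theta}, we conclude that
\[
N^n\leqslant2^n(n!)^2\,\Theta_kU_k^{n-k}P_r(X)\leqslant\Theta_nP_r(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
The second inequality follows from Theorem \ref{linear} and Lemma \ref{recursion}, and it gives the first if $P_r(X)=1$. Otherwise let $d$ be the dimension of the image of $\varphi_r$. Then $P_r(X)-d\geqslant P_r(X)/(n+1)$, and Lemma \ref{fiber} gives
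\[
\vol(G)\leqslant(n+1)(rn)^n\Theta_n\leqslant r^{n^2+n+165\cdot2^n}\leqslant r^{2^{n+8}}.\qedhere
\]
\end{proof}

\subsection{Examples}

We now prove Theorem \ref{lower}. The idea is to take a triple cover of a Fano variety of large volume, and to remove most of its $r$-canonical forms by means of a quotient singularity which is not canonical.

We start with an auxiliary variety, similar to the hypersurfaces of \cite{BPT}. Put $a=3r+1$, $q=2r-1$ and $p=18r^2-9r-2$. Consider the weighted projective space with coordinates $z_1,\dots,z_p$ of weight $r$ and $y_1,\dots,y_q$ of weight $a$. Let $T$ be defined by
\[
y_j^{3r}=f_j(z),\qquad 1\leqslant j\leqslant q,
\]
where the $f_j$ are general linear combinations of the $z_i^{3a}$. Then $T$ is a quasi-smooth complete intersection, finite over $\PP^{p-1}$. It is singular only where all the $y_j$ vanish, with transversal type $\frac1r(1,\dots,1)$ in $q\geqslant r$ variables. So $T$ is canonical by the Reid--Tai criterion. By adjunction $K_T=\mathcal{O}(3raq-aq-rp)=\mathcal{O}(1)$. Therefore $z_1,\dots,z_p$ is a basis of $H^0(T,rK_T)$.

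Let $Y$ be a Gorenstein canonical Fano variety with $-K_Y\sim A_1+\dots+A_j$, where the $A_i$ are nontrivial and base point free. We consider two cases:
\begin{enumerate}
\item[(a)] $j=1$ and $v_1=y_1$.
\item[(b)] $j=2$ and $(v_1,v_2)=(z_1,z_2)$.
\end{enumerate}
Let $Z\to Y$ be obtained by adjoining a cube root $t_i$ of a general section of $3A_i$, for each $i$. The group $\Lambda=(\Z/3)^j$ acts on $T\times Z$, the $i$-th factor multiplying $v_i$ and $t_i$ by the same cube root of unity. Let $X$ be a resolution of $(T\times Z)/\Lambda$.

Let $\omega_T$ be the residue generator of $K_T\otimes\mathcal{O}(-1)$, which transforms like $\prod v_i$. Let $\omega_Y$ be a generator of $K_Y+\sum A_i$. Then $\omega_Y/\prod t_i$ is a holomorphic form on $Z$ with divisor $\sum\{t_i=0\}$, and $\omega=\omega_T\wedge\omega_Y/\prod t_i$ is invariant.

\begin{lemma}\label{construction}
The variety $X$ is of general type. In case (a), $H^0(X,rK_X)$ is spanned by the forms $z_l\omega^r$. In case (b), it is spanned by the forms $z_l\omega^r$ with $l\geqslant3$ and the forms $(z_i\sigma/t_i)\omega^r$ with $i=1,2$ and $\sigma\in H^0(Y,A_i)$.
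\end{lemma}
\begin{proof}
Let $T'$ be an equivariant resolution of $T$. Let $Z'$ be the corresponding cover of a resolution of $Y$, which is smooth by Bertini's theorem, and put $W=T'\times Z'$. An invariant holomorphic $m$-canonical form $\theta$ on $W$ is holomorphic on $X$ if and only if $w_E(\theta)\geqslant3$ for every $E$ with nontrivial inertia group. Indeed, inertia groups are cyclic, so they have order $1$ or $3$.

The center of such an $E$ lies in the fixed locus of a nontrivial element of $\Lambda$, and the condition is automatic if the center has codimension at least three. There are no fixed divisors on $W$. The fixed components of codimension two are the components of the sets $D\times\{t_i=0\}$, where $D\subset T'$ is a divisor fixed pointwise by the $i$-th factor. So it is sufficient that $\theta$ have multiplicity at least $m$ along all of these. Along $\{v_i=t_i=0\}$ this is also necessary, since the exceptional divisor of its blow-up is fixed pointwise.

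Let $D'$ be the sum of all the divisors $D$. For small $\epsilon>0$, the divisors $K_{T'}-\epsilon D'$ and $K_{Z'}-(1-\epsilon)\sum\{t_i=0\}$ are big. The invariant sections of high multiples of their sum satisfy the above condition, so $X$ is of general type.

A holomorphic $r$-canonical form on $W$ can be written as $\sum z_l\tau_l\,\omega^r$, where the $\tau_l$ are rational functions on $Z$ with poles only along the divisors $t_i=0$. The $z_l$ different from $v_i$ are linearly independent on each component of the reduced divisor $\{v_i=0\}\subset T$. The necessary condition therefore says that $\tau_l$ has no pole along $t_i=0$ if $z_l\neq v_i$, and at most a simple pole if $z_l=v_i$. Together with invariance, this leaves only the forms in the statement.

Conversely, these forms vanish to order $r$ along $t_i=0$, except for $(z_i\sigma/t_i)\omega^r$, which vanishes there to order at least $r-1$. It remains to check in case (b) that the section $z_i$ of the line bundle $\mathcal{O}_T(r)$ vanishes on the fixed locus of $z_i\mapsto\zeta z_i$, where $\zeta$ is a primitive cube root of unity. At a fixed point with $z_i\neq0$, the action agrees with scaling by some $\kappa$ with $\kappa^r=\zeta$. The other $z_l$ then vanish, so the $y_j$ do not, and $\kappa^a=1$. This gives $\zeta^a=1$, which is false.
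\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $s_1=2$ and $s_{i+1}=s_1\cdots s_i+1$. For $d\geqslant2$ put $h=s_1\cdots s_{d-1}$, so that $h\geqslant2^{2^{d-2}}$ and $\sum_{i<d}1/s_i=1-1/h$. Consider the well known $d$-fold (see \cite{Nil})
\[
P=\PP(1,1,2h/s_1,\dots,2h/s_{d-1}).
\]
The weights add up to $2h$ and divide $2h$. So $P$ is Gorenstein and toric, hence canonical. The line bundle $-K_P=\mathcal{O}(2h)$ is generated by powers of the coordinates, and $(-K_P)^d=2h^2$.

(1) Take case (a), with $Y=P$ and $d=n-p+1$. By Lemma \ref{construction}, $\varphi_r$ is induced by $T\to\PP^{p-1}$. Since $\Lambda$ acts freely on the general fiber of this finite map, each component of $G$ is birational to $Z$. Now $Z$ is canonical and $K_Z$ is the pullback of $-K_P$. Hence
\[
\vol(G)\geqslant6h^2\geqslant2^{2^{n-p}}\geqslant2^{2^{n-18r^2}}.
\]

(2) Let $d=\lfloor(n-p+1)/2\rfloor$. Let a $2h$-th root of unity $\zeta$ act on $P$ by multiplying the first two coordinates by $\zeta$ and $\zeta^{-1}$. The other weights have greatest common divisor $2$, so we get an action of a cyclic group $C$ of order $h$ which is free in codimension one. The generating sections of $-K_P$ given above are invariant. Thus $P_0=P/C$ is a Gorenstein toric Fano variety, and $-K_{P_0}$ is base point free.

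Let $Y=(P\times P)/C$, for the diagonal action. The map $Y\to P_0\times P_0$ has degree $h$ and is \'etale in codimension one. So $-K_Y=A_1+A_2$, where $A_i$ is the pullback of $-K_{P_0}$ from the $i$-th factor. Let $X$ and $X_0$ be given by case (b) for $Y$ and for $P_0\times P_0$ respectively.

The projections $Y\to P_0$ have connected fibers, so all sections of multiples of $A_i$ come from $P_0$. We may thus use the same sections of $3A_i$ in both constructions. This gives a rational map $X\dashrightarrow X_0$ of degree $h$, through which $\varphi_r$ factors by Lemma \ref{construction}. Moreover $\varphi_r$ is generically finite. Indeed, the ratios of the forms $(z_i\sigma/t_i)\omega^r$, for each fixed $i$, together determine a general point of $Z$ up to finitely many choices, and the remaining ratios then determine $[z_1:\dots:z_p]$.

The dimension of $X$ is $p-1+2d$. If this is $n-1$, we multiply $X$ by a curve of genus three, which does not change the degree of $\varphi_r$. This degree is at least $h\geqslant2^{2^{d-2}}\geqslant2^{2^{n/2-9r^2}}$.
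\end{proof}

\end{document}
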